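\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the K\"ahler criterion\\ for holomorphic submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chi Li's criterion for the total space of a
holomorphic submersion to be K\"ahler. Thurston's gluing produces a symplectic
form whose $(2,0)$-part is as small as we wish. On any compact complex manifold
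with such a form, one linear elliptic equation splits every class of degree two
into closed forms of pure type. Variations of Hodge structure are not needed,
and the method extends to maps with singular fibers.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Throughout, $X$ and $B$ are compact connected complex manifolds and
$N=\dim X$. Consider a holomorphic submersion $\pi:X\to B$, with fibers
$X_b=\pi^{-1}(b)$ of dimension $n$. Chi Li \cite{Li23} showed that two
conditions decide whether $X$ is K\"ahler.

\medskip\noindent
\textbf{(Condition I)} Some $\alpha\in H^2(X,\bR)$ has the property that
$\alpha|_{X_b}$ is a K\"ahler class for all $b\in B$.

\smallskip\noindent
\textbf{(Condition II)} The base $B$ carries a K\"ahler form.

\begin{thm}[{\cite[Theorem 1.1]{Li23}}]\label{thm-main1}
The manifold $X$ is K\"ahler if and only if Conditions I and II hold.
\end{thm}

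Li also proved a sharper form, in which the K\"ahler classes of the fibers are
not assumed to come from $X$. Let $d_2$ denote the differential on the second
page of the Leray spectral sequence of $\pi$.

\begin{thm}[{\cite[Theorem 1.2]{Li23}}]\label{thm-main2}
The manifold $X$ is K\"ahler if and only if Condition II holds and some
$\kappa\in H^0(B,R^2\pi_*\bR)$ satisfies:

\smallskip\noindent
\textup{\textbf{(Condition Ia)}} $\kappa_b\in H^2(X_b,\bR)$ is a K\"ahler class
for all $b\in B$;

\smallskip\noindent
\textup{\textbf{(Condition Ib)}} $d_2\kappa$ vanishes in $H^2(B,R^1\pi_*\bR)$.
\end{thm}

Earlier cases are due to Blanchard \cite{Bla56}, for fiber bundles with trivial
monodromy on $H^1$ of the fiber, and to Nakayama \cite{Nak99}, for torus
fibrations. The difficulty is to find a \emph{closed} $(1,1)$-form on $X$ with
the given classes on the fibers. Li starts from a $(1,1)$-form and removes its
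differential one piece of the Leray filtration at a time. This requires Hodge
theory on the fibers with parameters, and a $\partial\bar\partial$-lemma on $B$
derived from Deligne's K\"ahler identities for polarized variations of Hodge
structure \cite{Zuc79}. Local versions over Stein bases were obtained by Chen
\cite{Che26} and M.-L.~Li \cite[Section 3]{Li24}. They rely on the vanishing of
coherent cohomology on the base, which fails in the compact case.

We give a different proof of both theorems, in which all the analysis takes
place on $X$ and ignores the fibration. Call a real $2$-form $Q$
\emph{$\eps$-compatible} if $Q^{1,1}$ is positive definite and
\[
|(Q-Q^{1,1})(u,v)|<\eps
\]
for all real tangent vectors $u,v$ of length one with respect to $Q^{1,1}$. A
closed $\eps$-compatible form is thus a Hermitian-symplectic form, in the sense
of \cite{ST10}, with small $(2,0)$-part. Under Conditions I and II a partition
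of unity gives such forms for every $\eps>0$. The new ingredient is that this
is enough.

\begin{thm}\label{thm-split}
For each $N\ge3$ there is $\eps_N>0$ with the following property. If a compact
complex manifold $X$ of dimension $N$ carries a closed $\eps_N$-compatible
form, then every class in $H^2(X,\bR)$ has a representative
$\sigma+\theta+\bar\sigma$, where $\sigma$ is a closed $(2,0)$-form and
$\theta$ is a closed real $(1,1)$-form.
\end{thm}

The $(1,1)$-form $\theta$ attached to $\alpha$ is the one we need. The proof of
Theorem \ref{thm-split} uses only the pointwise Hodge--Riemann inequalities,
the Fredholm alternative and Stokes' theorem. As it does not involve $\pi$, it
also applies to the problem, raised at the end of \cite{Li23}, of treating more
general maps.

\begin{thm}\label{thm-sing}
Let $\pi:X\to B$ be any holomorphic map, with $B$ K\"ahler. Then $X$ is
K\"ahler if and only if some $\alpha\in H^2(X,\bR)$ is represented by a
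K\"ahler form on a neighborhood of each fiber.
\end{thm}

Section \ref{sec-prelim} contains three elementary lemmas. Section
\ref{sec-main} proves Theorem \ref{thm-split} and deduces Theorems
\ref{thm-main1} and \ref{thm-main2}. Section \ref{sec-sing} proves Theorem
\ref{thm-sing} and is not used elsewhere.

\section{Preliminaries}\label{sec-prelim}

We write $\cE^{p,q}$ for the space of smooth $(p,q)$-forms on $X$. On a compact
K\"ahler manifold we use the Hodge decomposition of $H^2$ and the
$\partial\bar\partial$-lemma \cite[Chapter 6]{Voi02}. They will be applied to
one fiber at a time.

\subsection{The Leray spectral sequence}

Let $\cF^p$ be the space of real forms on $X$ that are locally sums of terms
$\pi^*\eta\wedge\mu$ with $\deg\eta\ge p$. The Leray spectral sequence is the
spectral sequence of this filtration of the de Rham complex
\cite[Chapter 3, \S5]{GH78}. We denote integration along the fibers by $\pi_*$.
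The next lemma uses the same fiber integral as the last step of the proof in
\cite{Li23}.

\begin{lem}\label{lem-leray}
Condition I holds if and only if some $\kappa$ satisfies Conditions Ia and Ib.
\end{lem}

\begin{proof}
A section that comes from $H^2(X,\bR)$ is killed by $d_2$, which gives one
implication. For the other we may assume that the fibers are connected. Indeed,
replacing $B$ by the finite covering whose points are the components of the
fibers does not change the filtration.

Since $d_2\kappa=0$, the section $\kappa$ lies in $E_3^{0,2}$. By the
definition of $E_3$, there is a real $2$-form $\Omega$ with $d\Omega\in\cF^3$
and $[\Omega|_{X_b}]=\kappa_b$ for all $b$. The $3$-form $d\Omega$ is closed
and its contraction with any vertical vector is zero, so $d\Omega=\pi^*\eta$
for a form $\eta$ on $B$. The number $c=\int_{X_b}\kappa_b^n$ is positive, and
it is independent of $b$ because $\kappa$ is flat. Therefore
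\[
d\,\pi_*(\Omega^{n+1})=(n+1)\,\pi_*(\pi^*\eta\wedge\Omega^n)=(n+1)c\,\eta .
\]
So $\Omega-\frac{1}{(n+1)c}\pi^*\pi_*(\Omega^{n+1})$ is closed, and it agrees
with $\Omega$ on every fiber.
\end{proof}

\subsection{Thurston's gluing}

Fix $\eps>0$. For a real $2$-form $Q$ on a vector space with complex structure
$J$, put
\[
F_Q(u,v)=\eps\,Q(u,Ju)+\eps\,Q(v,Jv)+Q(u,v)-Q(Ju,Jv).
\]
Since $Q(u,Ju)=Q^{1,1}(u,Ju)$ and $Q(u,v)-Q(Ju,Jv)=2(Q-Q^{1,1})(u,v)$, the form
$Q$ is $\eps$-compatible exactly when $F_Q(u,v)>0$ for all $(u,v)\neq(0,0)$.
Note that $F_Q$ is linear in $Q$, and that a $(1,1)$-form is $\eps$-compatible
exactly when it is positive definite.

The following is Thurston's argument \cite{Thu76}, in the version for taming
forms due to Gompf \cite[Theorem 3.1]{Gom04}, with $\eps$ kept track of. Part 2
is standard; compare \cite[Remark 3.2]{Li23} and \cite[Section 3]{Li24}.

\begin{lem}\label{lem-glue}
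Let $\pi:X\to B$ be a holomorphic map with $B$ K\"ahler, and let $A$ be a
closed real $2$-form on $X$.
\begin{enumerate}
\item Suppose that for each $b$ there is a real $1$-form $a_b$ on $X$ such that
$A_b=A+da_b$ is $\eps$-compatible on $\ker d\pi_x$ for all $x\in X_b$. Then $X$
carries a closed $\eps$-compatible form.
\item Suppose that $A$ has type $(1,1)$, and that for each $b$ there is a real
function $\varphi_b$ on $X$ such that $A_b=A+\ddb\varphi_b$ is positive
definite on $\ker d\pi_x$ for all $x\in X_b$. Then $X$ is K\"ahler.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere bundle of $TX\oplus TX$ for some metric, and
let $\Sigma_0\subset\Sigma$ be the compact set where $d\pi(u)=d\pi(v)=0$. The
image in $B$ of $\Sigma_0\cap\{F_{A_b}\le0\}$ is compact and misses $b$. Call
its complement $U_b$. Take a partition of unity $\chi_j$ subordinate to a
finite cover of $B$ by sets $U_{b_j}$, and pull it back to $X$. In cases 1 and
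2 respectively, set
\[
A'=A+d\sum_j\chi_ja_{b_j},\qquad A'=A+\ddb\sum_j\chi_j\varphi_{b_j}.
\]
The forms $\partial\chi_j$, $\bar\partial\chi_j$ and
$\partial\bar\partial\chi_j$ come from $B$, so they vanish on $\ker d\pi$.
Hence $A'=\sum\chi_jA_{b_j}$ on $\ker d\pi$, and $F_{A'}>0$ on $\Sigma_0$.

Let $\omega_B$ be a K\"ahler form on $B$. The function
$F_{\pi^*\omega_B}=\eps(|d\pi(u)|^2+|d\pi(v)|^2)$ on $\Sigma$ is nonnegative
and vanishes only on $\Sigma_0$. It therefore has a positive lower bound on the
compact set $\{F_{A'}\le0\}$. Thus the closed form $A'+K\pi^*\omega_B$ is
$\eps$-compatible for large $K$. In case 2 it has type $(1,1)$, so it is a
K\"ahler form.
\end{proof}

\subsection{Two pointwise inequalities}

Let $\omega$ be a positive definite $(1,1)$-form on $\bC^N$. A form $a$ of
degree $k\le N$ is primitive if $a\wedge\omega^{N-k+1}=0$. The Hodge--Riemann
inequalities \cite[Corollary 1.2.36]{Huy05} state that a nonzero primitive form
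$a\in\Lambda^{p,q}$, with $p+q=k$, satisfies
\begin{equation}\label{eq-HR}
(-1)^{k(k-1)/2}\,i^{p-q}\,a\wedge\bar a\wedge\omega^{N-k}>0 .
\end{equation}
Forms of type $(p,0)$ or $(0,q)$ are always primitive. The coefficient in
\eqref{eq-HR} equals $i,\,-i,\,1,\,-1,\,-i$ for the types $(1,0)$, $(0,1)$,
$(2,0)$, $(1,1)$, $(2,1)$ respectively.

Given a real $2$-form $Q$ with $Q^N>0$, define for
$\xi\in\Lambda^{2,0}\oplus\Lambda^{1,1}$
\[
\lambda(\xi)=\frac{\xi\wedge Q^{N-1}}{Q^N},\qquad
S\xi=\xi^{2,0}+\lambda(\xi)\,Q-\tfrac12\,\xi .
\]

\begin{lem}\label{lem-linear}
For each $N\ge3$ there is $\eps_N>0$ such that every $\eps_N$-compatible form
$Q$ on $\bC^N$ satisfies $Q^N>0$ and has the following properties.
\begin{enumerate}
\item If $\xi\in\Lambda^{2,0}\oplus\Lambda^{1,1}$ is nonzero, then
$\operatorname{Re}\,(S\xi\wedge\bar\xi\wedge Q^{N-2})>0$.
\item Let $\tau\in\Lambda^{2,1}$ and $\nu\in\Lambda^{1,0}\oplus\Lambda^{0,1}$
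be not both zero, and put $\psi=\tau+\nu\wedge Q$. If
$(\psi\wedge Q^{N-2})^{N,N-1}=0$, then
\[
H(\tau,\nu):=-i\,\psi\wedge\bar\psi\wedge Q^{N-3}
+\tfrac i2\,\nu\wedge\bar\nu\wedge Q^{N-1}>0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
After a complex linear change of coordinates, $Q^{1,1}$ is the standard form
$\omega$. It suffices to treat $Q=\omega$. Indeed, suppose that 1 or 2 fails
along a sequence $Q_j\to\omega$. Scale the offending $\xi$ or $(\tau,\nu)$ to
have norm one and pass to a convergent subsequence. The limit shows that the
same statement fails for $\omega$.

So let $Q=\omega$. For 1, write $\xi=\xi^{2,0}+\lambda\omega+\xi_0$, where
$\lambda=\lambda(\xi)$ and $\xi_0$ is primitive of type $(1,1)$. Then
$2S\xi=\xi^{2,0}+\lambda\omega-\xi_0$. The cross terms vanish by type or by
primitivity, so
\[
2\,S\xi\wedge\bar\xi\wedge\omega^{N-2}
=\xi^{2,0}\wedge\overline{\xi^{2,0}}\wedge\omega^{N-2}
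+|\lambda|^2\omega^N-\xi_0\wedge\bar\xi_0\wedge\omega^{N-2}.
\]
This is positive by \eqref{eq-HR}.

For 2, write $\nu=\nu'+\nu''$ with $\nu'$ of type $(1,0)$ and $\nu''$ of type
$(0,1)$. The hypothesis says that the $(2,1)$-form
$\psi_0=\tau+\nu'\wedge\omega$ is primitive. We have
$\psi=\psi_0+\nu''\wedge\omega$, and the cross terms vanish by type, so
\[
H(\tau,\nu)=-i\,\psi_0\wedge\bar\psi_0\wedge\omega^{N-3}
+\tfrac i2\,\nu'\wedge\overline{\nu'}\wedge\omega^{N-1}
-\tfrac i2\,\nu''\wedge\overline{\nu''}\wedge\omega^{N-1}.
\]
By \eqref{eq-HR} all three terms are nonnegative. They vanish together only if
$\psi_0$ and $\nu$ are zero, and then $\tau=0$ as well.
\end{proof}

\section{Proof of the main results}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-split}]
Let $Q$ be a closed $\eps_N$-compatible form, with $\eps_N$ as in Lemma
\ref{lem-linear}. Let $A$ be a closed real $2$-form and put $\rho=A^{2,0}$, so
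that $\partial\rho=0$. It is enough to find $\beta\in\cE^{1,0}$ for which
$\sigma=\rho+\partial\beta$ is closed. For then
\[
A+d(\beta+\bar\beta)=\sigma+\theta+\bar\sigma,
\]
where $\theta$ is a real $(1,1)$-form, which is closed because all the other
terms are.

We obtain $\beta$ from the operator $P:\cE^{1,0}\to\cE^{N,N-1}$ given by
\[
P\beta=\big(d(S\,d\beta)\wedge Q^{N-2}\big)^{N,N-1}.
\]

\medskip\noindent
\textbf{Step 1: $P$ is elliptic.}
Up to a nonzero constant, its symbol at a real covector $\zeta\ne0$ sends
$\beta$ to $(\zeta\wedge S\xi\wedge Q^{N-2})^{N,N-1}$, where
$\xi=\zeta\wedge\beta$. The wedge product of this form with $\bar\beta$ is
$S\xi\wedge\bar\xi\wedge Q^{N-2}$. If $\beta\ne0$, then
$\xi^{1,1}=\zeta^{0,1}\wedge\beta\ne0$, so the product is nonzero by Lemma
\ref{lem-linear}.1. The symbol is thus an injective map between bundles of rank
$N$.

\medskip\noindent
\textbf{Step 2: Solving the equation.}
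We claim that there is $\beta\in\cE^{1,0}$ with
\begin{equation}\label{eq-main}
P\beta=-\big(d\rho\wedge Q^{N-2}\big)^{N,N-1}.
\end{equation}
The Fredholm alternative for elliptic operators \cite[Theorem 5.22]{Voi02} says
that $g\in\cE^{N,N-1}$ lies in the image of $P$ provided that
$\int_Xg\wedge\bar\gamma=0$ for every $\gamma\in\cE^{1,0}$ satisfying
$\int_XP\beta\wedge\bar\gamma=0$ for all $\beta$. Given such a $\gamma$, take
$\beta=\gamma$. By Stokes' theorem,
\[
0=\int_Xd(S\,d\gamma)\wedge Q^{N-2}\wedge\bar\gamma
=-\int_XS\,d\gamma\wedge d\bar\gamma\wedge Q^{N-2}.
\]
Lemma \ref{lem-linear}.1 now forces $d\gamma=0$. Hence
$\int_Xd\rho\wedge Q^{N-2}\wedge\bar\gamma=0$, again by Stokes' theorem, and
\eqref{eq-main} has a smooth solution.

\medskip\noindent
\textbf{Step 3: $\sigma=\rho+\partial\beta$ is closed.}
Put $f=\lambda(d\beta)$, $\nu=df$ and $\tau=d\sigma$. Since $\partial\sigma=0$,
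the form $\tau$ has type $(2,1)$. From
$S\,d\beta=\partial\beta+fQ-\frac12d\beta$ we get
\[
\psi:=\tau+\nu\wedge Q=d(\sigma+fQ)=d\rho+d(S\,d\beta).
\]
So \eqref{eq-main} says precisely that $(\psi\wedge Q^{N-2})^{N,N-1}=0$. By
Lemma \ref{lem-linear}.2, the form $H(\tau,\nu)$ is nonnegative everywhere and
positive wherever $\tau\ne0$. But $\psi$ and $\nu$ are exact and $Q$ is closed,
so $\int_XH(\tau,\nu)=0$. Therefore $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main1} and \ref{thm-main2}]
By Lemma \ref{lem-leray}, only Theorem \ref{thm-main1} needs a proof.

If $\omega$ is a K\"ahler form on $X$, its class satisfies Condition I. The
form $\pi_*(\omega^{n+1})$ on $B$ is closed, real and of type $(1,1)$. Its
value on a pair $(w,Jw)$ at $b$ is
$(n+1)\int_{X_b}\omega(\tilde w,J\tilde w)\,\omega^n$, where $\tilde w$ is the
lift of $w$ orthogonal to the fiber. This is positive for $w\neq0$, which gives
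Condition II.

Conversely, assume Conditions I and II. We may suppose that $N\ge3$. Otherwise
we replace $X$ by $X\times\bP^3$, which contains $X$ as a complex submanifold,
and add the Fubini--Study class to $\alpha$.

Let $A$ be a closed real form representing $\alpha$. For each $b$ there is a
real $1$-form $a_b$ on $X_b$ such that $A|_{X_b}+da_b$ is K\"ahler. Extend
$a_b$ smoothly to $X$. By Lemma \ref{lem-glue}.1, the manifold $X$ carries a
closed $\eps_N$-compatible form. Theorem \ref{thm-split} then gives
\[
\alpha=[\sigma]+[\theta]+[\bar\sigma]
\]
with closed forms of types $(2,0)$, $(1,1)$ and $(0,2)$.

Restrict this identity to the compact K\"ahler manifold $X_b$. Since
$\alpha|_{X_b}$ has type $(1,1)$, the Hodge decomposition gives
$[\theta|_{X_b}]=\alpha|_{X_b}$. By the $\partial\bar\partial$-lemma,
$\theta|_{X_b}+\ddb\varphi_b$ is K\"ahler for some real function $\varphi_b$ on
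$X_b$. Extend $\varphi_b$ smoothly to $X$. Lemma \ref{lem-glue}.2, applied to
$\theta$, shows that $X$ is K\"ahler.
\end{proof}

\begin{rem}
Li observed that gluing alone yields a Hermitian-symplectic form
\cite[Remark 3.2]{Li23}. The proof above rests on the fact that this form can
be taken $\eps$-compatible for an $\eps$ that depends only on the dimension. No
bound on the derivatives of $Q$ is needed, since Stokes' theorem uses only
$dQ=0$. Nor do $a_b$ and $\varphi_b$ have to depend continuously on $b$.
\end{rem}

\begin{rem}
Dinh and Nguy\^en \cite{DN06,DN13} pass from pointwise to global
Hodge--Riemann relations by solving a $dd^c$-equation that makes a form
primitive, and equation \eqref{eq-main} follows that idea. They work on a
K\"ahler manifold, with a closed multiplier of pure type. Here no K\"ahler
metric is available and the closed multiplier $Q^{N-2}$ has mixed type. The
term $\lambda(d\beta)Q$ makes the equation elliptic, and the second term of $H$
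controls the error that it introduces.
\end{rem}

\section{An application to maps with singular fibers}\label{sec-sing}

On a singular fiber we replace the $\partial\bar\partial$-lemma by the
following result.

\begin{thm}[{Collins--Tosatti \cite[Theorem 1.1]{CT16}}]\label{thm-CT}
Let $(M,\omega)$ be a K\"ahler manifold, possibly noncompact, let $E\subset M$
be a compact analytic subset, and let $\theta$ be a closed real $(1,1)$-form on
$M$. Suppose that $\int_Y\theta^k\wedge\omega^{\dim Y-k}>0$ for every
irreducible analytic subset $Y\subset E$ of positive dimension and all
$1\le k\le\dim Y$. Then $\theta+\ddb\varphi$ is K\"ahler on a neighborhood of
$E$, for some smooth real function $\varphi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
The condition is clearly necessary. For the converse we may assume $N\ge3$, as
before. Let $A$ represent $\alpha$, and let $\omega_b=A+da_b$ be a K\"ahler
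form on a neighborhood $W_b$ of $X_b$. Multiplying $a_b$ by a cutoff function
equal to $1$ near $X_b$, we see that Lemma \ref{lem-glue}.1 applies. Theorem
\ref{thm-split} gives a representative $\sigma+\theta+\bar\sigma$ of $\alpha$.
On $W_b$ it differs from $\omega_b$ by an exact form.

Let $Y\subset X_b$ be an irreducible analytic subset of dimension $p\ge1$.
Exact forms have integral zero over $Y$ \cite[Chapter 0, \S2]{GH78}. If
$p\ge2$, comparing types gives
\[
\int_Y\sigma\wedge\bar\sigma\wedge\omega_b^{p-2}
=\int_Y(\sigma+\theta+\bar\sigma)\wedge\bar\sigma\wedge\omega_b^{p-2}
=\int_Y\bar\sigma\wedge\omega_b^{p-1}=0 .
\]
By \eqref{eq-HR}, $\sigma$ restricts to zero on the regular part of $Y$. This
is also true, by type, when $p=1$. Hence for $1\le k\le p$,
\[
\int_Y\theta^k\wedge\omega_b^{p-k}
=\int_Y(\sigma+\theta+\bar\sigma)^k\wedge\omega_b^{p-k}
=\int_Y\omega_b^p>0 .
\]
Theorem \ref{thm-CT} provides $\varphi_b$ such that $\theta+\ddb\varphi_b$ is
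K\"ahler near $X_b$. We cut off $\varphi_b$ away from $X_b$ and conclude by
Lemma \ref{lem-glue}.2.
\end{proof}

\end{document}
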